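\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\Qq}{\mathfrak{Q}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A sharp effective Nullstellensatz for polynomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $r\times s$ matrix of polynomials of degree at most $d$ which has
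rank $r$ at every point of an affine variety of dimension $n$ and degree $D$,
other than a line. We prove that it has a right inverse of degree at most
$D\binom{c+r-1}{c}d^c-d$, where $c=\min(n,s-r+1)$. This extends to matrices the
sharp effective Nullstellensatz of Koll\'ar and Jelonek. For every $n,r,s,d$,
the bound is attained on some variety in positive characteristic, and up to a
factor arbitrarily close to $1$ in characteristic zero. On the affine space it
is attained in every characteristic when $r\leq 3$ or $c\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field and $X\subseteq\Aff^m_k$ a closed
subvariety (reduced and irreducible) of dimension $n\geq 1$ and degree $D$. We
write $\overline X\subseteq\PP^m_k$ for its closure, $x_0=0$ for the hyperplane
at infinity, and $A$ for the homogeneous coordinate ring of $\overline X$. Fix
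integers $s\geq r\geq 1$ and $d_1\geq\cdots\geq d_s\geq 1$, and let $\Phi$ be an
$r\times s$ matrix over $k[x_1,\ldots,x_m]$ whose $j$-th column has entries of
degree at most $d_j$. Homogenizing this column in degree $d_j$, for each $j$,
gives a graded map
$$\widetilde\Phi:\bigoplus_{j=1}^s A(-d_j)\longrightarrow A^r .$$
Its ideal of $r\times r$ minors is denoted by $I_r(\widetilde\Phi)$.

The matrix $\Phi$ is \emph{unimodular} on $X$ if it has rank $r$ at every point
of $X$. There is then a polynomial matrix $\Psi$ with $\Phi\Psi=\mathrm{Id}_r$ on
$X$. Let $N(\Phi)$ be the least integer $N$ for which $\Psi$ can be chosen with
$j$-th row of degree at most $N-d_j$ for all $j$. Equivalently,
\begin{equation}\label{defN}
N(\Phi)=\min\{N \mid x_0^N\cdot\Coker(\widetilde\Phi)=0\}.
\end{equation}
The problem treated in this paper is to find the best bound for $N(\Phi)$ in
terms of $n$, $D$, $r$ and the $d_j$.

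For $r=1$ this is the effective Nullstellensatz. After the work of Brownawell
\cite{Br87}, Koll\'ar \cite{Ko88} found the optimal bound for $X=\Aff^n_k$,
$n\geq 2$, and $d_j\neq 2$. It is $d_1\cdots d_s$ if $s\leq n$, and
$d_1\cdots d_{n-1}d_s$ if $s>n$. For any $X$ and any degrees, Jelonek \cite{Je}
proved the same bounds multiplied by $D$, with a further factor $2$ when $s>n$.

For $r\geq 2$ the optimal bound was, to our knowledge, not known. The usual
approach, followed for instance in effective versions of the Quillen--Suslin
theorem \cite{CCDHKS,CDM}, is to apply the case $r=1$ to polynomials built from
minors. Applied to the maximal minors, with all $d_j$ equal to $d$, this gives a
bound of order $D(rd)^n$ as soon as $r(s-r)+1\geq n$. Over $\mathbb C$, Andersson
\cite{An} and G\"otmark \cite{Go} treat matrices directly by residue currents,
with estimates that depend on the behaviour of $\Phi$ at infinity. One may also
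intersect the graph of $\Phi$ with the generic determinantal variety $\Sigma$ and
use \cite{Ko99}, at the cost of a factor that grows with the number of variables
and of entries. When $d=1$ and $s\leq n+r-1$, this factor can be avoided by
applying \cite{Je} to $X\times\Sigma$.

We show that the answer is always given by the Thom--Porteous number. Set
$$c:=\min(n,\,s-r+1),\qquad \beta:=D\cdot e_c(d_1,\ldots,d_{c+r-1}),$$
where $e_c$ is the $c$-th elementary symmetric function. If all the $d_j$ equal
$d$, then $\beta=D\binom{c+r-1}{c}d^c$.

\begin{thm}\label{main}
Assume that $X$ is not a line. Let $h$ be a polynomial, with homogenization
$\tilde h$, that vanishes at every point of $X$ where $\Phi$ has rank less than
$r$. Then
$$(x_0\tilde h)^\beta\in I_r(\widetilde\Phi).$$
In particular, if $\Phi$ is unimodular on $X$, then
$x_0^\beta\in I_r(\widetilde\Phi)$ and $N(\Phi)\leq\beta$.
\end{thm}

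The last assertion is the case $h=1$, since $I_r(\widetilde\Phi)$ annihilates
$\Coker(\widetilde\Phi)$. To measure the gain, take $X=\Aff^n_k$ and $r=n$. The
bound $(nd)^n$ obtained from the minors is replaced by less than $(4d)^n$ for
every $s$, and by $\binom{n+1}{2}d^2$ for $s=n+1$.

Two remarks on the hypotheses are in order. Lines have to be excluded, as they
are in \cite{Ko88}: for $d\geq2$, the matrix $\Phi=(x^d,\ 1-x+x^d)$ on $\Aff^1_k$
has $N(\Phi)=2d-1$, while $\beta=d$. On the other hand, membership in an ideal is
not affected by an extension of the base field, so the theorem holds for
geometrically integral varieties over any field.

The number $\beta$ cannot be lowered by a constant factor, whatever the size and
the degrees of the matrix.

\begin{prop}\label{sharp}
Fix $n,r,s,d_1,\ldots,d_s$ and $\varepsilon>0$. There exist a variety $X$ of
dimension $n$, not a line, and a matrix $\Phi$ unimodular on $X$ such that
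$N(\Phi)\geq(1-\varepsilon)\beta$. If $k$ has positive characteristic, they can be
chosen with $N(\Phi)=\beta$.
\end{prop}

The proof uses a simple property of symmetric algebras, which will be needed
again later. If $M$ is a matrix of forms on $\PP^a_k$ with $r$ rows and
homogeneous columns, we denote by $W(M)\subseteq\PP^a_k\times\PP^{r-1}_k$ the
subscheme defined by the entries of $(T_1,\ldots,T_r)M$.

\begin{lem}\label{cyclic}
If the projection $W(M)\to\PP^a_k$ has finite fibers, then it is an isomorphism
onto the subscheme defined by $I_r(M)$, and the sheaf $\Coker(M)$ is an invertible
sheaf on this subscheme.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cyclic}]
We have $W(M)=\Proj\Sym(\Coker M)$. By hypothesis the fibers of $\Coker(M)$ have
dimension at most one, so this sheaf is locally of the form $\OO/\mathfrak b$. The
ideal $\mathfrak b$ is its Fitting ideal $I_r(M)$, and
$\Proj\Sym(\OO/\mathfrak b)=\Spec(\OO/\mathfrak b)$.
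\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Adding zero columns to $\Phi$, or multiplying $X$ by an affine space, changes
neither $N(\Phi)$ nor $D$. We may therefore assume that $s=n+r-1$.

Let $M$ be a general $r\times s$ matrix of forms in $x_1,\ldots,x_{n+2}$, with
columns of degrees $d_1,\ldots,d_s$. The scheme $W(M)$ is the intersection of
$n+r-1$ general very ample divisors of $\PP^{n+1}_k\times\PP^{r-1}_k$. By
Bertini's theorem it is a smooth irreducible curve, and its degree with respect to
$\OO(1,0)$ is $\delta:=e_n(d_1,\ldots,d_s)>0$. By Lemma \ref{cyclic},
$\Coker(M)$ is an invertible sheaf on a smooth irreducible curve
$Y\subset\PP^{n+1}_k$ of degree $\delta$. Let $g$ be the genus of $Y$ and fix
$P\in Y$.

For $a\gg0$, the Riemann--Roch theorem provides a form $F$ of degree $a$ whose
restriction to $Y$ is non-zero and vanishes at $P$ to an order
$L\geq a\delta-g$. The linear system spanned by $F$ and the forms of degree $a$
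vanishing on $Y$ has a finite base locus and is birational onto its image. After
adding to $F$ a general form vanishing on $Y$, we may thus assume that $F$ is
irreducible.

Pick a smooth point $Q\notin Y$ of $V(F)$. For $b\gg0$ there is a form $F'$ of
degree $b$ which vanishes on the finite set $Y\cap V(F)$, has order one at $P$ on
$Y$, and has order one at $Q$ on $V(F)$. Put
$$\overline X:=V(F,\ x_0^b-F')\subset\PP^{n+2}_k .$$
This scheme has dimension $n$ and degree $ab$. It is integral, by Eisenstein's
criterion applied along the divisor of $F'$ through $Q$. On $\overline X$, the
matrix $M$ drops rank only over $Y\cap V(F)$, hence only where $x_0=0$. It is
therefore the homogenization of a matrix $\Phi$ that is unimodular on $X$, and
$\beta=ab\delta$. At the point over $P$, the stalk of $\Coker(\widetilde\Phi)$ is
$$\OO_{Y,P}[x_0]/(F,\ x_0^b-F')\simeq k[x_0]/(x_0^{bL}).$$
By \eqref{defN}, $N(\Phi)\geq bL\geq(1-\frac{g}{a\delta})\beta$, which proves the
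first claim.

In characteristic $p>0$, choose $M$ and $P$ over $\overline{\mathbb F}_p$. The
degree zero line bundle $\OO_Y(1)(-\delta P)$ is then torsion. If $a$ is a multiple
of its order, we can take $L=a\delta$. Thus $N(\Phi)\geq\beta$, and equality
holds by Theorem \ref{main}.
\end{proof}

In Section \ref{product} we show that the pull-back of a homogeneous prime ideal
contains a product of primes, the number of factors being the expected degree.
In Section \ref{minors} we apply this to maximal minors and prove Theorem
\ref{main}. Section \ref{affine} is devoted to lower bounds on the affine space.

\section{A product of primes in the pull-back of an ideal}\label{product}

Let $S:=k[Y_1,\ldots,Y_q]$ be graded by $\deg(Y_i)=w_i\geq1$, and let
$\qq\subset S$ be a homogeneous prime ideal of height $c$, with $1\leq c\leq n$.
The \emph{degree} of $\qq$ is the positive integer $\delta$ defined in terms of
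the Hilbert series of $S/\qq$ by
$$H_{S/\qq}(z)\prod_{i=1}^q(1-z^{w_i})=\delta\,(1-z)^c+O\big((1-z)^{c+1}\big).$$
Let $f=(f_1,\ldots,f_q)$ with $f_i\in A_{w_i}$, and let $I\subset A$ be the ideal
generated by the elements $\varphi(f)$, for $\varphi\in\qq$. No assumption is made
on the height of $I$.

\begin{prop}\label{primes}
There exist homogeneous primes $\pp_1,\ldots,\pp_{D\delta}$ of $A$, containing $I$
and not necessarily distinct, such that
$$\pp_1\cdots\pp_{D\delta}\subseteq I .$$
When $c=n$, they can be chosen with the following additional property. Let $\pp$
be the ideal of an isolated point of $\Proj(A/I)$. Assume that this point is
smooth on $\overline X$, and that $f$ maps its representatives to smooth points
of $V(\qq)$. Then the number of indices $i$ with $\pp_i=\pp$ is the length of
$(A/I)_\pp$.
\end{prop}

Statements of this shape, for ideals given by generators in a polynomial ring,
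go back to Brownawell \cite{Br98}. The $\pp_i$ will be the distinguished primes
of a normal cone, as in \cite{EL}. The idea of using a finite projection of a
one-parameter deformation is due to Jelonek \cite{Je}, who takes from it one
equation of integral dependence. That equation is replaced here by Lemma
\ref{fiber}, stated after the proof.

\begin{proof}
Consider the graded domain $C:=A\otimes_kS/\qq$, of dimension $n+1+q-c$, and its
ideal $J:=(Y_1-f_1,\ldots,Y_q-f_q)$. Then $C/J=A/I$. Let $t$ be a variable of
degree zero, set $O:=k[t]_{(t)}$ and $u_i:=(Y_i-f_i)/t$, and define
$$E_0:=C[t,u_1,\ldots,u_q]\otimes_{k[t]}O\ \subset\ C\otimes_kk(t).$$
This is a localization of the extended Rees algebra of $J$. It is a graded domain,
generated over $O$ by $A_1$ and the $u_i$, and
$$E_0[1/t]=C\otimes_kk(t),\qquad E_0/tE_0=G:=\gr_J(C).$$
The ring $G$ has the same dimension as $C$, and the kernel of $A\to G$ is $I$.

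We claim that $G$ has a homogeneous system of parameters of the form
$$\ell_1,\ldots,\ell_{n+1-c}\in A_1,\qquad
\theta_i:=u_i-g_i\quad(g_i\in A_{w_i},\ 1\leq i\leq q).$$
Let $V\subset\Spec(G)$ be the complement of the zero set of $A_1$. The elements of
$A_w$, $w\geq1$, that vanish on a given non-empty irreducible subset of $V$ form a
proper subspace. We can therefore choose the above elements one after the other,
so that none vanishes on a component of the locus cut out in $V$ by its
predecessors. Their number is $\dim(G)$, so they have finitely many common zeros in
$V$. This finite set is stable under the action of $k^\times$ given by the grading,
hence it is empty. Outside $V$ we have $\theta_i=u_i$, so the only common zero is
the vertex. This proves the claim.

The graded pieces of $E_0$ are finite $O$-modules. By Nakayama's lemma, $E_0$ is
thus finite over $B_0:=O[\ell,\theta]$. Inverting $t$ and comparing dimensions, we
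see that $B_0$ is a polynomial ring over $O$. The $B_0$-module $E_0$ is
torsion-free, and its rank is
$$\lim_{z\to1}\ H_A(z)\,H_{S/\qq}(z)\,(1-z)^{n+1-c}\prod_{i=1}^q(1-z^{w_i})
=D\delta .$$
Let $B$ be the localization of $B_0$ at $(t,\ell,\theta)$, and
$E:=E_0\otimes_{B_0}B$. Lemma \ref{fiber} gives primes
$\Pp_1,\ldots,\Pp_{D\delta}$ of $E$, lying over $tB$, whose product is contained in
$tE$. The ring $E/tE$ is the localization of $G$ at its homogeneous maximal ideal,
so it contains $G$, and $A\cap tE=I$. The $\Pp_i$ correspond to primes of $G$ lying
over the zero ideal of $k[\ell,\theta]$. Such primes are minimal, hence
homogeneous. The ideals $\pp_i:=\Pp_i\cap A$ therefore satisfy the first
assertion.

Now let $c=n$, so that there is a single linear form $\ell$, and let $\pp$ be as in
the statement. Denote by $\nn\subset C$ the inverse image of $\pp/I$. By the
smoothness assumptions, $C_\nn$ is regular of dimension $q$. The ideal $JC_\nn$ is
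primary to the maximal ideal and has $q$ generators, which thus form a regular
sequence. Hence
$$G\otimes_AA_\pp=(A/I)_\pp[u_1,\ldots,u_q]$$
is a polynomial ring. Consequently exactly one minimal prime $\Pp$ of $G$ contracts
to $\pp$, the rings $G_\Pp$ and $(A/I)_\pp$ have the same length, and
$G/\Pp=(A/\pp)[u_1,\ldots,u_q]$. This last ring has dimension $q+1$, so $\Pp$ lies
over the zero ideal of $k[\ell,\theta]$. In particular $A/\pp=k[\ell]$, and the
residue field of $\Pp$ is $k(\ell,\theta)$. The second assertion now follows from
the second part of Lemma \ref{fiber}.
\end{proof}

It remains to prove the lemma. We use two results of Hochster and Huneke. Here
a big Cohen--Macaulay algebra over a local ring is an algebra on which every
system of parameters is a regular sequence.
\begin{itemize}
\item[(a)] If $\Lambda\to\Lambda'$ is a surjection of complete Noetherian local
domains containing a field, there exist big Cohen--Macaulay algebras $\mathcal C$
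over $\Lambda$ and $\mathcal C'$ over $\Lambda'$, and a $\Lambda$-algebra map
$\mathcal C\to\mathcal C'$ \cite[Theorem 3.9]{HH95}.
\item[(b)] A big Cohen--Macaulay algebra over a regular local ring is faithfully
flat \cite[(6.7)]{HH92}.
\end{itemize}

\begin{lem}\label{fiber}
Let $B$ be a regular local ring containing a field, $t$ an element of a regular
system of parameters, and $\kappa$ the fraction field of $B/tB$. Let $E$ be a
commutative $B$-algebra which, as a module, is finite and torsion-free of rank
$\rho\geq1$. Then there exist primes $\Pp_1,\ldots,\Pp_\rho$ of $E$, lying over
$tB$, such that
$$\Pp_1\cdots\Pp_\rho\subseteq tE$$
and such that each prime $\Pp$ over $tB$ occurs exactly $\dim_\kappa(E/tE)_\Pp$
times in the list.
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of the fraction field of the completion
$\widehat B$. The $\Omega$-algebra $E\otimes_B\Omega$ has dimension $\rho$. The
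factors of a composition series of this algebra define $B$-algebra maps
$\sigma_1,\ldots,\sigma_\rho:E\to\Omega$ such that
\begin{equation}\label{CH}
\prod_{i=1}^\rho\big(a_i\otimes1-1\otimes\sigma_i(a_i)\big)=0
\quad\text{in }E\otimes_B\Omega
\end{equation}
for all $a_1,\ldots,a_\rho\in E$. Let $\Lambda\subset\Omega$ be the
$\widehat B$-algebra generated by the images of the $\sigma_i$. It is a domain,
finite over $\widehat B$, hence a complete local ring. Choose a prime $\Qq$ of
$\Lambda$ over $t\widehat B$, and set $\Pp_i:=\sigma_i^{-1}(\Qq)$. These primes lie
over $tB$.

Apply (a) to $\Lambda\to\Lambda/\Qq$. These two rings are finite extensions of the
regular rings $\widehat B$ and $\widehat B/t\widehat B$. By (b), $\mathcal C$ is
therefore flat over $B$, and $\mathcal C'$ is faithfully flat over $B/tB$.

Take $a_i\in\Pp_i$, and let $z\in E\otimes_B\Lambda$ be the product in \eqref{CH}.
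Fix a $B$-linear embedding $E\subseteq B^\rho$. The image of $z$ in
$\Lambda^\rho\subset\Omega^\rho$ is zero by \eqref{CH}, hence so is its image in
$\mathcal C^\rho$. By flatness, $E\otimes_B\mathcal C\to\mathcal C^\rho$ is
injective. Thus $z$ vanishes in $E\otimes_B\mathcal C$, and consequently in
$$E\otimes_B\mathcal C'=(E/tE)\otimes_{B/tB}\mathcal C' .$$
Since $\sigma_i(a_i)\in\Qq$, the image of $z$ in this ring is
$a_1\cdots a_\rho\otimes1$. Faithful flatness gives $a_1\cdots a_\rho\in tE$.

As for the extraneous factors in \cite{BCJ}, the multiplicities are read off the
factorization of a MacRae invariant, which here is a characteristic polynomial.
Let $\Pp$ be a prime over $tB$, and choose $a\in\Pp$ outside the other primes over
$tB$. The module $E\otimes_BB_{tB}$ is free over the discrete valuation ring
$B_{tB}$. The characteristic polynomial of $a$ on this module is
$\prod_i(T-\sigma_i(a))$, and its coefficients lie in $B$ because $B$ is normal.
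Its reduction modulo $t$ is the characteristic polynomial of $a$ on
$E\otimes_B\kappa$, so it vanishes at $T=0$ to the order $\dim_\kappa(E/tE)_\Pp$.
Reducing the factorization modulo $\Qq$, we find that this order is also the
number of indices $i$ with $a\in\Pp_i$, that is, with $\Pp_i=\Pp$.
\end{proof}

\begin{rem}
If $V(I)$ lies at infinity, Proposition \ref{primes} gives $x_0^{D\delta}\in I$.
This applies to any homogeneous degeneracy condition of codimension at most $n$.
For example, let $n\geq3$ and consider an alternating matrix of size $2a+1$, with
entries of degree at most $d$, which has rank $2a$ everywhere on $X$. The generic
Pfaffian ideal has height $3$ and degree $a(a+1)(2a+1)/6$ in the standard grading.
The submaximal Pfaffians thus satisfy a B\'ezout identity of degree at most
$D\,d^3\,a(a+1)(2a+1)/6$.
\end{rem}

\section{Application to maximal minors}\label{minors}

Let $\Sigma$ be the variety of $r\times(c+r-1)$ matrices of rank less than $r$. Its
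ideal $\qq$ is generated by the maximal minors and is a perfect prime of height
$c$, and $\Sigma$ is smooth at the matrices of rank $r-1$ (see \cite{BV}). Give the
weight $d_j$ to the entries of the $j$-th column. The degree of $\qq$ is then
\begin{equation}\label{porteous}
\delta=e_c(d_1,\ldots,d_{c+r-1}).
\end{equation}
Indeed, let $M$ be a general matrix of forms of these degrees on $\PP^c_k$. By
B\'ezout's theorem in $\PP^c_k\times\PP^{r-1}_k$, the scheme $W(M)$ is finite, of
length the right-hand side of \eqref{porteous}. By Lemma \ref{cyclic} the same
holds for the scheme defined by $I_r(M)$. Since $\qq$ is perfect, its graded free
resolution specializes to a resolution of $I_r(M)$, so this length equals $\delta$.

If $s\leq n+r-1$, Theorem \ref{main} follows at once from Proposition
\ref{primes}. For larger $s$ we replace $\Phi$ by $n+r-1$ combinations of its
columns. This creates finitely many extraneous points, which must be removed
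without raising the degree. The next lemma does so by comparing two choices.

\begin{lem}\label{points}
Let $P_1,\ldots,P_\gamma,P'_1,\ldots,P'_\gamma$ be distinct points of $\PP^m_k$,
such that no $P'_j$ lies on a line joining two of the $P_i$. Let $\af$,
respectively $\af'$, be the product of the ideals of the $P_i$, respectively of the
$P'_i$. Then $\af+\af'$ contains all forms of degree $\gamma$.
\end{lem}

\begin{proof}
Fix $i$. For $j\neq i$, the point $P_i$ is not on the line $P_jP'_j$, so some linear
form vanishes at $P_j$ and $P'_j$ but not at $P_i$. Choose also a linear form
vanishing at $P'_i$ but not at $P_i$. The product $\alpha_i$ of these $\gamma$
linear forms belongs to $\af'$, and vanishes at $P_j$ exactly when $j\neq i$. Hence
every form of degree $\gamma$ is, modulo a linear combination of the $\alpha_i$, a
form vanishing at $P_1,\ldots,P_\gamma$, that is, an element of the saturation of
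$\af$.

By \cite[Theorem 3.1]{CH}, a product of $\gamma$ ideals generated by linear forms
has Castelnuovo--Mumford regularity $\gamma$. Thus $\af$ agrees with its saturation
in degree $\gamma$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $w:=x_0\tilde h$ and $I:=I_r(\widetilde\Phi)$. By hypothesis, $w$ belongs to
every prime containing $I$. If $s\leq n+r-1$, then $s=c+r-1$. By Proposition
\ref{primes} and \eqref{porteous}, $I$ contains a product of $\beta$ such primes,
hence $w^\beta\in I$.

Assume now that $s\geq n+r$, so that $c=n$. We may suppose that
$X^\circ:=X\setminus V(h)$ is not empty. Let $\mathcal U$ be the space of constant
$s\times(n+r-1)$ matrices. For $U\in\mathcal U$, let $\Gamma_U\subseteq X^\circ$ be
the subscheme defined by the maximal minors of $\Phi U$. Since $\Phi$ has rank $r$
on $X^\circ$, the map $(x,U)\mapsto(x,\Phi(x)U)$ is a surjection of vector bundles
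over $X^\circ$. The inverse image $\mathcal Z\subset X^\circ\times\mathcal U$ of
$X^\circ\times\Sigma$ is therefore an integral scheme, of the same dimension as
$\mathcal U$. The $\Gamma_U$ are the fibers of $\mathcal Z\to\mathcal U$, and two
consequences follow.
\begin{itemize}
\item[(i)] For $U$ general, $\Gamma_U$ consists of $\gamma$ points, each of length
$\mu$, where $\gamma$ and $\mu$ are the separable and inseparable degrees of
$\mathcal Z\to\mathcal U$. If this map is not dominant, we put $\gamma=0$ and
$\mu=1$.
\item[(ii)] A proper closed subset of $\mathcal Z$ does not dominate $\mathcal U$.
Hence, for $U$ general, $\Gamma_U$ avoids any prescribed proper closed subset of
$X^\circ$, in particular the singular locus, and $\Phi U$ has rank $r-1$ at each
point of $\Gamma_U$.
\end{itemize}

Let $U$ be general. Multiplying it on the right by an invertible matrix, which does
not change $\Gamma_U$, we may assume that its first $n+r-1$ rows form the identity
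matrix. As $d_1\geq\cdots\geq d_s$, the $j$-th column of $\Phi U$ then has degree at
most $d_j$, and its homogenization in degree $d_j$ is an $A$-linear combination of
the columns of $\widetilde\Phi$. Thus $I_U:=I_r(\widetilde{\Phi U})$ is contained
in $I$.

By Proposition \ref{primes} and \eqref{porteous}, $I_U$ contains a product of
$\beta$ homogeneous primes containing $I_U$. Each of them either contains $w$ or is
the ideal of a point of $\Gamma_U$. By (i), (ii) and the second part of the
proposition, each point of $\Gamma_U$ occurs exactly $\mu$ times. Denoting by
$\af_U$ the product of the ideals of these $\gamma$ points, we obtain
\begin{equation}\label{partial}
w^{\beta-\gamma\mu}\,\af_U^{\,\mu}\subseteq I .
\end{equation}
If $\gamma=0$, the proof is complete.

Suppose that $\gamma>0$. Since $X$ is not a line, the union of $\Gamma_U$ and of the
lines joining two of its points meets $X^\circ$ in a proper closed subset. By (ii),
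there is a second general matrix $U'$ such that $\Gamma_{U'}$ avoids this subset,
and \eqref{partial} also holds for $U'$. Lemma \ref{points} gives
$x_0^\gamma=\alpha+\alpha'$ with $\alpha\in\af_U$ and $\alpha'\in\af_{U'}$. The
integer $\mu$ is $1$ or a power of the characteristic, so
$x_0^{\gamma\mu}=\alpha^\mu+\alpha'^\mu$. Therefore
$w^{\beta-\gamma\mu}x_0^{\gamma\mu}\in I$, and multiplication by
$\tilde h^{\gamma\mu}$ yields $w^\beta\in I$.
\end{proof}

\section{The case of the affine space}\label{affine}

The varieties constructed in Proposition \ref{sharp} have large degree. We now
look for extremal matrices on $X=\Aff^n_k$, with all the $d_j$ equal to $d$.

\begin{prop}\label{extremal}
If $n\leq2$ or $r\leq3$, then for every $d\geq1$ there is an $r\times(n+r-1)$
matrix $\Phi$, unimodular on $\Aff^n_k$, with $N(\Phi)\geq\binom{n+r-1}{n}d^n$.
\end{prop}

\begin{proof}
Say that a pair $(a,b)$ of non-negative integers is \emph{good} if there are $a+b$
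bilinear forms on $\PP^a_k\times\PP^b_k$ whose zero scheme is isomorphic to
$\Spec k[\tau]/(\tau^L)$, with $L=\binom{a+b}{a}$. This condition is symmetric in
$a$ and $b$. We first show that it holds for $a\leq2$. It suffices to find a
$(b+1)\times(a+b)$ matrix $M$ of linear forms on $\PP^a_k$ whose cokernel is the
structure sheaf of such a scheme, and to take $W(M)$.

For $a=0$, any constant matrix of rank $b$ will do. For $a=1$, take
$y_0\mathrm{Id}-y_1\nu$, where $\nu$ is a nilpotent Jordan block of size $b+1$.

For $a=2$ we use the irreducibility of the Hilbert scheme of subschemes of
length $L$ supported at a given point of a smooth surface. It is due to Brian\c con
\cite{Bri} over $\mathbb C$, and to Premet \cite{Pr} over any algebraically closed
field. In this Hilbert scheme, the subschemes isomorphic to
$\Spec k[\tau]/(\tau^L)$ form a non-empty open set. So do the subschemes lying on
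no curve of degree $b$, as the $(b+1)$-th power of the maximal ideal shows. Let $Z$
belong to both sets. Since $L=\binom{b+2}{2}$, the Hilbert--Burch matrix of $Z$ is
a $(b+2)\times(b+1)$ matrix of linear forms. The cokernel of its transpose is
$\mathcal{E}xt^2(\OO_Z,\OO)\simeq\OO_Z$, as required.

Under our hypothesis, the pair $(n,r-1)$ is thus good. By Lemma \ref{cyclic}, there
is an $r\times(n+r-1)$ matrix $M(y_0,\ldots,y_n)$ of linear forms with cokernel
$\OO_Z$, where $Z\simeq\Spec k[\tau]/(\tau^L)$ and $L=\binom{n+r-1}{n}$. Choose
coordinates so that $Z$ is supported at $(0:\cdots:0:1)$ and is defined, in the
chart $y_n=1$, by
$$y_0^L=0,\qquad y_i=\varphi_i(y_0)\quad(1\leq i\leq n-1),$$
with $\varphi_i\in(y_0^2)$. We substitute for the $y_i$ the forms of the classical
example of Masser and Philippon (see \cite{Br87,Ko88}):
$$F_0:=x_{n-1}^d,\qquad F_i:=x_ix_n^{d-1}-x_{i-1}^d\quad(1\leq i\leq n-1),
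\qquad F_n:=x_n^d .$$
The only common zero of $F_0,\ldots,F_{n-1}$ is $P:=(0:\cdots:0:1)$, which lies at
infinity, and $F_n(P)\neq0$. Hence $M(F_0,\ldots,F_n)$ is the homogenization of a
matrix $\Phi$ that is unimodular on $\Aff^n_k$.

Near $P$, the equations $F_i=\varphi_i(F_0)$, $1\leq i\leq n-1$, define a smooth
curve with local parameter $x_0$. The order of $F_0$ on this curve is the colength
of $(F_0,\ldots,F_{n-1})$ at $P$, which is $d^n$ by B\'ezout's theorem. The stalk of
$\Coker(\widetilde\Phi)$ at $P$ is therefore $k[x_0]/(x_0^{Ld^n})$, and we conclude
by \eqref{defN}.
\end{proof}

Denote by $N(n,r,s,d)$ the maximum of $N(\Phi)$ over all $r\times s$ matrices that
are unimodular on $\Aff^n_k$ and have entries of degree at most $d$. Apply
Proposition \ref{extremal} with $c$ in place of $n$, and add variables or zero
columns. Together with Theorem \ref{main}, this gives the following exact values.

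\begin{cor}\label{exact}
Let $n\geq2$ and $c=\min(n,s-r+1)$. If $r\leq3$ or $c\leq2$, then
$$N(n,r,s,d)=\binom{c+r-1}{c}d^c .$$
\end{cor}

\begin{exmp}
For $n=r=2$ one can take
$M=\left[\begin{smallmatrix}y_2&y_0&y_1\\ y_0&y_1&0\end{smallmatrix}\right]$,
which leads to
$$\Phi=\begin{bmatrix}
x_2^d&x_1^d&x_1x_2^{d-1}-1\\
x_1^d&x_1x_2^{d-1}-1&0
\end{bmatrix}.$$
The least degree of a right inverse of $\Phi$ is exactly $3d^2-d$. No unimodular
matrix with two rows and entries of degree at most $d$ in two variables requires
more.
\end{exmp}

For the other sizes, a simpler construction determines the order of growth.

\begin{exmp}
Let $n\geq2$ and $s\geq n+r-1$. Set $v:=\lfloor(n+r-1)/n\rfloor$ and $e:=vd$.
Consider the free module with basis $\epsilon$ and $\epsilon_{i,a}$, for
$1\leq i\leq n$ and $1\leq a\leq v-1$, and put $\epsilon_{i,0}:=\epsilon$. Let
$\Phi$ be the matrix whose columns are the vectors
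$\epsilon_{i,a}-x_i^d\epsilon_{i,a-1}$ together with
$$x_1^d\epsilon_{1,v-1},\qquad
x_i^d\epsilon_{i,v-1}-x_{i-1}\epsilon\quad(1<i<n),\qquad
x_{n-1}x_n^{d-1}\epsilon_{n,v-1}-\epsilon .$$
It has $1+n(v-1)\leq r$ rows, and can be brought to size $r\times s$ by adding an
identity block and zero columns. Its cokernel is the quotient of
$k[x_1,\ldots,x_n]$ by
$$x_1^e,\qquad x_i^e-x_{i-1}\quad(1<i<n),\qquad x_{n-1}x_n^{e-1}-1,$$
which is zero. Thus $\Phi$ is unimodular.

On the arc given by $x_n=\tau^{-1}$ and $x_i=\tau^{(e-1)e^{n-1-i}}$ for $i<n$, the
linear form $\epsilon_{i,a}\mapsto x_i^{ad}$ kills every column except
$x_1^d\epsilon_{1,v-1}$, where it takes the value $\tau^{(e-1)e^{n-1}}$. It takes
the value $1$ on $\epsilon$. Any right inverse therefore has an entry of degree at
least $(e-1)e^{n-1}$, so $N(\Phi)\geq e^n/2$. Combining this with Theorem
\ref{main}, we get
$$\frac13\cdot\frac{(n+r-1)d}{n}\ \leq\ N(n,r,s,d)^{1/n}\ \leq\
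3\cdot\frac{(n+r-1)d}{n}.$$
\end{exmp}

Although Theorem \ref{main} is sharp for all sizes when $X$ is allowed to vary, we
do not know the exact value of $N(n,r,s,d)$ when $r\geq4$ and $c\geq3$. The formula
of Corollary \ref{exact} remains true whenever the pair $(c,r-1)$ is good. For
which $a,b\geq3$ do there exist $a+b$ bilinear forms on $\PP^a_k\times\PP^b_k$ whose
zero scheme is a single curvilinear point?

\end{document}
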